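# A short proof of the minimal model program for log canonical threefolds in characteristic $p>5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashizume, Nakamura and Tanaka proved that every log canonical threefold over a perfect field of characteristic $p>5$, projective over a quasi-projective base, has a terminating minimal model program. We give a short proof in the same generality. We run a program with scaling on a log smooth compactification over the algebraic closure. This gives a piecewise linear family of nef divisors, which descends to the ground field and determines the required program.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>5$. Varieties are quasi-projective and divisors have real coefficients. A *contraction* is a projective morphism $h$ with $h_*\mathcal O=\mathcal O$. A *birational contraction* is a birational map whose inverse contracts no divisor. We use the same letter for a divisor and its push-forward under a birational contraction.

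Let $(X,\Delta)$ be a log canonical (lc) pair, projective over $Z$. A *step* of the $(K_X+\Delta)$-MMP over $Z$ is a diagram
$$X\xrightarrow{\ h\ }U\xleftarrow{\ h^+\ }X^+$$
of birational morphisms of normal varieties projective over $Z$, such that

- $\rho(X/U)=1$ and $-(K_X+\Delta)$ is $h$-ample;
- $h^+$ is small, possibly an isomorphism, and $K_{X^+}+\Delta$ is $\mathbb R$-Cartier and $h^+$-ample.

Thus $(X^+,\Delta)$ is the log canonical model of $(X,\Delta)$ over $U$, as required in [HNT]. The step is a *flip* if $h$ is small. It is a *divisorial contraction* if $h$ contracts a divisor and $X^+=U$. A *Mori fibre space* over $Z$ is a contraction $h:X\to U$ over $Z$ with $\dim U<\dim X$, $\rho(X/U)=1$ and $-(K_X+\Delta)$ $h$-ample.

**Theorem 1.1** ([HNT, Theorem 1.1]). *Let $(X,\Delta)$ be a three-dimensional lc pair over $k$, where $\Delta$ is an $\mathbb R$-divisor. Let $f:X\to Z$ be a projective morphism to a quasi-projective $k$-scheme. Then there is a finite sequence of steps*
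$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_\ell$$
*over $Z$ such that either $K_{X_\ell}+\Delta$ is nef over $Z$, or $(X_\ell,\Delta)$ has a Mori fibre space over $Z$. All the pairs $(X_i,\Delta)$ are lc.*

*If $X$ is $\mathbb Q$-factorial, then so is every $X_i$, every step is a flip or a divisorial contraction, and the first outcome occurs exactly when $K_X+\Delta$ is pseudo-effective over $Z$.*

### Previous results

Over algebraically closed fields, the klt program is due to Hacon–Xu [HX], Cascini–Tanaka–Xu [CTX], Birkar [Bir16] and Birkar–Waldron [BW]. For projective lc threefolds over such fields, Waldron [Wal] constructed the steps. He proved termination when $K_X+\Delta$ is numerically equivalent to an effective divisor.

Theorem 1.1 removes the assumptions of effectivity, a projective base and an algebraically closed field. The proof in [HNT] is the only one I know in this generality. Later work on characteristic five [HW] and on arbitrary flips of pseudo-effective pairs [Xu] builds on it.

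That proof first rebuilds the theory over perfect fields and quasi-projective bases. It establishes lc compactifications, dlt modifications, the cone, base point free and contraction theorems, and flips. It then constructs minimal models through weak Zariski decompositions, deduces termination with scaling, and treats the non-pseudo-effective case by a further induction.

### What is new

The contribution here is the proof, which has three parts.

1. One termination argument covers the pseudo-effective and non-pseudo-effective cases together (§3). It needs neither weak Zariski decompositions nor a separate passage from minimal models to termination.
2. One descent argument handles the ground field, the open base and the singularities of $X$ together (§4). None of the foundational theorems has to be extended beforehand.
3. A very general scaling divisor makes the resulting contractions extremal (§5).

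No result of [HNT] is used. The MMP results we quote are listed in §2.2. They predate [HNT] and underlie that paper too. We use them only for projective threefolds over an algebraically closed field. We do not reprove the other theorems of [HNT], and we do not claim that every MMP terminates.

Several ideas are borrowed. Lemma 3.1 is the classical difficulty argument of Shokurov, as in [KM, 6.17]. The limiting boundary on a terminal model appears in [HNT, Theorem 6.6], following Birkar [Bir12]. Uniqueness of ample models is used to descend programs with scaling in [VP] and [LM]. Stabilising the Picard number and scaling by a very general ample divisor is an idea of Hashizume–Hu [HH]; see also Kollár [Kol21].

## 2. Tools

### 2.1. General facts

Projective log resolutions of threefolds exist over $k$ [CP]. Canonical divisors on birational models are chosen compatibly, and $a(v,X,\Delta)$ denotes the log discrepancy of a divisor $v$ over $X$.

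A divisor $P$ is *semi-ample* over a base if it is a positive real combination of relatively free Cartier divisors. It then defines a contraction which contracts exactly the $P$-trivial curves over the base. Moreover $P$ is $\mathbb R$-linearly equivalent to the pull-back of a relatively ample divisor.

Let $\varphi:V\to Y$ be a projective birational morphism of normal varieties. The negativity lemma ([KM, 3.39], [Bir16, §2.3]) says that if $-F$ is $\varphi$-nef and $\varphi_*F\ge0$, then $F\ge0$. We use three standard consequences.

**(N1)** If $F\equiv_\varphi0$ and $\varphi_*F$ is $\mathbb R$-Cartier, then $F=\varphi^*\varphi_*F$. In particular, suppose that in a step a divisor on $X$ is numerically trivial over $U$ and has $\mathbb R$-Cartier transform on $X^+$. Then the two have the same pull-back to a common resolution.

**(N2)** For a sequence of steps from $X$ to $X'$, the pull-back of $K_X+\Delta$ minus that of $K_{X'}+\Delta$ is effective and exceptional over $X'$. A flip strictly increases the log discrepancies of divisors centred in the flipped locus. Steps preserve the lc, klt and dlt conditions, and flips preserve terminality [KM, 3.38–3.44].

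**(N3)** If $L$ is nef on $Y$ and $E\ge0$ is $\varphi$-exceptional, then $\varphi^*L$ is the largest nef divisor $Q$ with $Q\le\varphi^*L+E$. This holds over any base: apply the negativity lemma to $\varphi^*L-Q$.

### 2.2. Quoted results

In this subsection and in §3, **$k$ is algebraically closed and $T$ is a normal projective variety**. All threefolds come with a contraction to $T$. The words nef, big, semi-ample, curve, extremal ray and step are relative to $T$. Let $(Y,\Theta)$ be a $\mathbb Q$-factorial lc threefold pair.

**(A) Steps** ([Wal, 1.4, 1.5, 1.7]; [Bir16, 1.1], [BW, 1.1–1.3]). Each $(K_Y+\Theta)$-negative extremal ray is spanned by a curve $C$ with $(K_Y+\Theta)\cdot C\ge-6$, and can be contracted. If the contraction is birational, it gives a divisorial contraction or a flip, with $\mathbb Q$-factorial output.

**(B) Termination in the big case** ([Wal, 1.6]). If $K_Y+\Theta$ is big, every sequence of $(K_Y+\Theta)$-steps is finite.

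**(C) Semi-ampleness** ([Wal, 1.1, 1.2]). If $K_Y+\Theta$ is nef and big, it is semi-ample. If $N$ is big and semi-ample and $K_Y+\Theta+N$ is nef, then $K_Y+\Theta+N$ is semi-ample.

**(D) Special termination** ([Bir16, 5.5]). If $(Y,\Theta)$ is dlt, then in any sequence of $(K_Y+\Theta)$-flips the flipping loci are eventually disjoint from $\lfloor\Theta\rfloor$.

**(E) Terminal models** ([Bir16, 1.7]). If $(Y,\Theta)$ is klt, it has a crepant $\mathbb Q$-factorial terminal model. This model extracts exactly the exceptional divisors of log discrepancy at most $1$, so there are finitely many of them.

**(F) Bertini** ([Tan, Theorem 1]). If $N$ is semi-ample over $k$, there is an effective $N'\sim_{\mathbb R}N$ with $(Y,\Theta+N')$ lc.

**(G) Small perturbations** ([BW, 3.8(5)]). Suppose that $Y$ is klt, $K_Y+\Theta$ is nef, and $\Theta\le\Theta_1$ with $(Y,\Theta_1)$ lc. Let $\Theta'$ be sufficiently close to $\Theta$, with $0\le\Theta'\le\Theta_1$. Let $Y'$ be obtained from $Y$ by a finite, possibly empty, sequence of $(K_Y+\Theta')$-flips. Then $K_{Y'}+\Theta$ is nef, and it is trivial on every extremal ray $R$ with $(K_{Y'}+\Theta')\cdot R\le0$.

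Where a source takes $T$ to be a point, the relative statement follows because $\overline{NE}(Y/T)$ is a face of $\overline{NE}(Y)$. For (G) one more remark is needed. Let $M$ be the pull-back of an ample Cartier divisor on $T$. By (F), choose an effective $M'\sim_{\mathbb R}6M$ with $(Y,\Theta_1+M')$ lc, and add $M'$ to all three boundaries. The bound in (A) makes $K_Y+\Theta+M'$ nef over $k$, so [BW] applies.

## 3. Scaling over an algebraically closed field

**Lemma 3.1.** *A $\mathbb Q$-factorial terminal threefold pair $(Y,\Psi)$ with $\lfloor\Psi\rfloor=0$ has no infinite sequence of flips.*

*Proof.* We use induction on the number of components of $\Psi=\sum b_jE_j$. Let $E$ be a component with the largest coefficient $b$. If $\Psi=0$, put $b=0$ and $E=Y$.

Only finitely many exceptional divisors $v$ have $a(v,Y,\Psi)<2-b$. Indeed, take a log resolution on which the strict transforms of the $E_j$ are disjoint. Its crepant boundary is at most the strict transform of $\Psi$. Hence every divisor exceptional over this resolution has log discrepancy at least $2-b$.

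Suppose that a flipped curve lies in $E$. Terminal threefolds are smooth in codimension two [Kol13, 2.30]. So blowing up the curve gives a divisor $v$ whose log discrepancy has just strictly increased to a number
$$2-\sum m_jb_j\in[0,\,2-b],\qquad m_j\in\mathbb Z_{\ge0}.$$
There are finitely many possible $v$ and finitely many such numbers, and log discrepancies never decrease. So eventually no flipped curve lies in $E$. This settles the case $\Psi=0$.

From then on, each flip induces a birational morphism from the normalisation of $E$ to that of its transform. The Picard number drops whenever $E$ contains a flipping curve. So eventually $E$ contains neither flipping nor flipped curves, and it is non-negative on both. By (N1), positivity on the flipping curves would force negativity on the flipped curves. Hence $E$ is trivial on both. The remaining flips are flips of $(Y,\Psi-bE)$, and induction applies. ∎

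Now let $(W_0,B+H)$ be a $\mathbb Q$-factorial dlt threefold pair, with $B,H\ge0$ and $K_{W_0}+B+H$ nef and big. Put $\lambda_{-1}=1$. We run the MMP with scaling of $H$, with the following stopping rule.

Given $W_i$, let $\lambda_i\in[0,\lambda_{i-1}]$ be minimal such that
$$L_i=K_{W_i}+B+\lambda_iH$$
is nef. **Stop if $\lambda_i=0$ or $L_i$ is not big.**

Otherwise, take a small $\epsilon>0$ and an extremal ray $R$ with $(L_i-\epsilon H)\cdot R<0$. By (G), $L_i\cdot R=0$. So $R$ is $(K_{W_i}+B+tH)$-negative for every $t<\lambda_i$. Its contraction is birational because $L_i$ is big, and (A) gives a step $W_i\dashrightarrow W_{i+1}$.

By (N1) and (N2), $K_{W_{i+1}}+B+\lambda_iH$ is nef and big. Also $(W_{i+1},B+tH)$ is lc for $t=\lambda_i$ and dlt for $0\le t<\lambda_i$. So the procedure can continue.

**Proposition 3.2.** *This procedure stops.*

*Proof.* Suppose not, and put $\lambda=\lim\lambda_i$. If $\lambda_j=\lambda$ for some $j$, then $K_{W_j}+B+tH$ is big for some $0<t<\lambda$. All later steps are negative for this divisor, contradicting (B). Hence
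$$\lambda_i>\lambda\quad\text{for all }i.$$
We will show that $K_{W_i}+B+\lambda H$ is nef for some $i$, contradicting the minimality of $\lambda_i$.

*Step 1: a limiting boundary.* Put $S=\lfloor B\rfloor$ and $\Gamma_i=B-S+\lambda_iH$. Discard finitely many terms. By (D), we may assume that all steps are flips whose loci miss $S$. By starting at an index with $\lambda_i<\lambda_{i-1}$, we may also assume that $(W_0,\Gamma_0)$ is klt.

The $i$-th flip is trivial for both $L_i$ and $S$, so it is crepant for $K_{W_i}+\Gamma_i$. Since $\Gamma_{i+1}\le\Gamma_i$, the numbers $a(v,W_i,\Gamma_i)$ are non-decreasing in $i$. Discarding more terms, we may assume that the finite set of exceptional $v$ with $a(v,W_i,\Gamma_i)\le1$ is independent of $i$.

Let $\mu:Y\to W_0$ be a terminal model of $(W_0,\Gamma_0)$ as in (E). Put
$$G=\mu^*S,\qquad \Psi_i=\sum_{E\subset Y}\bigl(1-a(E,W_i,\Gamma_i)\bigr)E,$$
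where $E$ runs over the prime divisors of $Y$. Then $\Psi_0\ge\Psi_1\ge\cdots\ge0$. Set
$$\Psi=\lim\Psi_i,\qquad D_i=K_Y+G+\Psi_i,\qquad D=K_Y+G+\Psi.$$
The pair $(Y,\Psi_0)$ is terminal and klt. The pair $(Y,G+\Psi_0)$ is lc because $D_0=\mu^*L_0$. The same holds with $\Psi_i$ or $\Psi$ in place of $\Psi_0$.

*Step 2: negative rays avoid $G$.* Call $Y'$ *admissible* if it is obtained from $Y$ by finitely many flips whose loci miss $\operatorname{Supp}G$. Then $Y'\dashrightarrow W_i$ is a birational contraction, and it is a morphism near $\operatorname{Supp}G$.

Take a common resolution $\varphi:V\to Y'$, $\psi:V\to W_i$. The pull-backs of $S$ from $W_0$ and $W_i$ agree, so $D_i=\varphi_*\psi^*L_i$. In particular $D_i$ is big, and
$$\varphi^*D_i=\psi^*L_i+F \tag{1}$$
with $F$ $\varphi$-exceptional. Since $L_i$ is nef, the negativity lemma gives $F\ge0$. By (N1), $F$ vanishes over the open set where $Y'\dashrightarrow W_i$ is a morphism.

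By (1), every $D_i$-negative curve lies in $\varphi(\operatorname{Supp}F)$. This set has dimension at most one and misses $\operatorname{Supp}G$. A $D$-negative ray is $D_i$-negative for large $i$. We conclude:

> $(\ast)$ On an admissible model, the contraction of any extremal ray that is negative for $D$ or for some $D_i$ is small, and its exceptional locus misses $\operatorname{Supp}G$.

*Step 3: making $D$ and $D_i$ nef.* Run a $D$-MMP from $Y$. By $(\ast)$, it consists of $(K_Y+\Psi)$-flips that miss $G$. By Lemma 3.1, it ends with an admissible $Y'$ on which $D$ is nef.

The pair $(Y',\Psi)$ is klt, so $(Y',\Psi_i)$ is klt for large $i$. Then $(Y',G+\Psi_i)$ is lc, because $Y'$ and $Y$ are isomorphic near $G$. Fix $i$ so large that (G) applies on $Y'$ to $\Theta=G+\Psi$ and $\Theta'=G+\Psi_i$.

Run a $D_i$-MMP from $Y'$. By $(\ast)$ and (B), it ends with an admissible $Y''$ on which $D_i$ is nef. By (G), $D$ is nef on $Y''$ and trivial on each $D_i$-trivial extremal ray. Hence $D$ is trivial on each $D_i$-trivial curve.

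*Step 4: returning to $W_i$.* Consider (1) for $Y''$. Now $F$ is $\psi$-exceptional and $\psi$-nef, so $F\le0$, and therefore $F=0$. Thus curves contracted by $\psi$ are $\varphi^*D_i$-trivial, hence $\varphi^*D$-trivial. By (N1),
$$\varphi^*D=\psi^*\psi_*\varphi^*D=\psi^*(K_{W_i}+B+\lambda H).$$
So $K_{W_i}+B+\lambda H$ is nef, which is the required contradiction. ∎

**Corollary 3.3.** *Let $(W,B+H)$ be a $\mathbb Q$-factorial dlt threefold pair with $B,H\ge0$ and $K_W+B+H$ big. Then there are numbers $1=t_0>\cdots>t_{m+1}\ge0$ and birational contractions of $\mathbb Q$-factorial threefolds*
$$W\dashrightarrow W_0\dashrightarrow\cdots\dashrightarrow W_m$$
*such that the divisors $L_i(t)=K_{W_i}+B+tH$ have the following properties.*

1. *On a common resolution, the pull-back of $K_W+B+H$ is at least that of $L_0(1)$.*
2. *$W_i\dashrightarrow W_{i+1}$ is a sequence of $(K_{W_i}+B)$-steps, all trivial for $L_i(t_{i+1})$.*
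3. *$L_i(t)$ is big and semi-ample for $t_{i+1}<t\le t_i$.*
4. *Either $t_{m+1}=0$, or $L_m(t_{m+1})$ is semi-ample and not big.*

*Proof.* By (A) and (B), run a $(K_W+B+H)$-MMP until this divisor is nef. Then apply the procedure above. Keep only the models with $\lambda_i<\lambda_{i-1}$, which include the last one. Renumber them, and call their intervals $[\lambda_i,\lambda_{i-1}]$ now $[t_{i+1},t_i]$. This gives properties 1 and 2.

The divisor $L_i(t)$ is nef on its closed interval and big at $t_i$. So it is big for $t_{i+1}<t\le t_i$, and property 3 follows from (C).

If $s=t_{m+1}>0$, then $L_m(s)$ is nef and not big. It is a positive multiple of
$$K_{W_m}+B+\frac{s}{t_m-s}\,L_m(t_m).$$
The last summand is big and semi-ample, so (C) gives property 4. ∎

## 4. Descent

We return to a perfect field $k$. The next proposition gives everything in the first part of Theorem 1.1 except the conditions $\rho=1$.

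**Proposition 4.1.** *Let $(X,\Delta)$ and $f:X\to Z$ be as in Theorem 1.1. Let $A$ be a positive real combination of very ample Cartier divisors, with $K_X+\Delta+A$ ample over $Z$. Then there is a finite diagram of normal varieties projective over $Z$,*
$$X=X_0\xrightarrow{h_0}U_0\longleftarrow X_1\xrightarrow{h_1}U_1\longleftarrow\cdots\longleftarrow X_n,$$
*with the following properties.*

1. *All arrows are birational, and each $X_{i+1}\to U_i$ is small.*
2. *$K_{X_i}+\Delta$ and $A$ are $\mathbb R$-Cartier on each $X_i$, and $K_{X_{i+1}}+\Delta$ is ample over $U_i$.*
3. *Either $K_{X_n}+\Delta$ is nef over $Z$, or there is one more contraction $h_n:X_n\to U_n$ over $Z$, with $\dim U_n<3$.*
4. *Each $h_i$, including $h_n$ when present, contracts a curve, and $-(K_{X_i}+\Delta)$ is $h_i$-ample. For some $s_i>0$, the divisor $K_{X_i}+\Delta+s_iA$ is $\mathbb R$-linearly equivalent to a pull-back from $U_i$.*

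*Proof.* Replace $Z$ by the Stein factorisation of $f$, and $k$ by its algebraic closure in $k(X)$. Then $f$ is a contraction of geometrically integral, geometrically normal varieties.

*Step 1: compactify.* Let $T$ be a normal projective compactification of $Z$. Embed $X$ in a product of $T$ and projective spaces, using $f$ and the very ample divisors that make up $A$. Let $\bar X$ be the normalisation of the closure. Then $X$ is the preimage of $Z$ in $\bar X$, and $A$ extends to a divisor $\bar A$ that is semi-ample over $k$. We need no control on the singularities of $\bar X$.

Let $\sigma:W\to\bar X$ be a log resolution of $\bar X$ and the closure of $\Delta$. Let $B$ be the strict transform of that closure plus the reduced exceptional divisor, and put $H=\sigma^*\bar A$. Since $(X,\Delta)$ is lc, over $Z$ we have
$$K_W+B+tH=\sigma^*(K_X+\Delta+tA)+E \tag{2}$$
with $E\ge0$ $\sigma$-exceptional. In particular $K_W+B+H$ is big over $T$, since this is tested on the generic fibre.

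*Step 2: scale over $\bar k$.* By (F), choose an effective $H'\sim_{\mathbb R}H$ on $W_{\bar k}$ with $(W_{\bar k},B+2H')$ lc. Then no lc centre of $(W_{\bar k},B+H')$ lies in $\operatorname{Supp}H'$. The pair is log smooth elsewhere, so it is dlt.

Apply Corollary 3.3 over $T_{\bar k}$ to get numbers $t_i$ and models $W_i$. Its four conclusions are unchanged if we replace $H'$ by $H$, and we do so.

Choose a resolution $g:V\to W$ over $k$ such that all the maps $\varphi_i:V_{\bar k}\to W_i$ are morphisms. To get one, take ideals whose blow-ups resolve the maps $W_{\bar k}\dashrightarrow W_i$, blow up the product of all their Galois conjugates, and resolve. Put
$$M_i=\varphi_i^*(K_{W_i}+B),\qquad N_i=\varphi_i^*H,\qquad D_t=g^*(K_W+B+tH),$$
and define
$$P_t=M_i+tN_i\qquad\text{for } t_{i+1}\le t\le t_i.$$
By Corollary 3.3(2) and (N1), the definitions agree at common endpoints. Each $P_t$ is nef over $T_{\bar k}$, and it is semi-ample if $t>0$.

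*Step 3: descend $P_t$.* Since $g^*H$ is nef, the negativity lemma gives $N_i\ge g^*H$. So $D_t-P_t$ is non-increasing in $t$. It is effective at $t=1$ by Corollary 3.3(1), hence effective for all $t\in[t_{m+1},1]$. On the $i$-th interval it is $\varphi_i$-exceptional. By (N3),

> $P_t$ is the largest divisor that is nef over $T_{\bar k}$ and at most $D_t$.

Since $D_t$ is defined over $k$, this description shows that $P_t$ is Galois invariant. As $k$ is perfect, $P_t$ is defined over $k$. Hence so are $M_i$ and $N_i$.

Semi-ampleness descends too. Write $P_t$ as a positive combination of relatively free divisors over a finite Galois extension, and average over the Galois group. The sum of the conjugates of a relatively free divisor is defined over $k$ and is relatively free.

From now on, restrict everything over $Z$, and let $\pi:V\to X$ be the induced morphism. The description of $P_t$ by (N3) also holds over $Z$. For $t$ close to $1$, the divisor $K_X+\Delta+tA$ is ample over $Z$. Applying (N3) to (2) therefore gives
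$$P_t=\pi^*(K_X+\Delta+tA)\qquad\text{for $t$ close to $1$.} \tag{3}$$

*Step 4: read off the diagram.* For $t_{i+1}<t<t_i$, a curve over $Z$ is $P_t$-trivial exactly when it is trivial for both $P_{t_i}$ and $P_{t_{i+1}}$. So these $P_t$ all define the same contraction
$$\psi_i:V\to X_i$$
over $Z$. It is birational because $P_t$ is big. By (3), $X_0=X$. Over $\bar k$, the morphism $\psi_i$ factors through $\varphi_i$.

Using two values of $t$, we see that $M_i=\psi_i^*\kappa_i$ and $N_i=\psi_i^*\eta_i$ for $\mathbb R$-Cartier divisors $\kappa_i,\eta_i$ on $X_i$. The divisor $\kappa_i+t\eta_i$ is ample over $Z$ for $t_{i+1}<t<t_i$.

Whenever $s_i:=t_{i+1}$ is positive, let $V\to U_i$ be the contraction defined by $P_{s_i}$. By the rigidity lemma it factors through a contraction $h_i:X_i\to U_i$. If $i<m$, it is birational and also factors through $X_{i+1}$. If $i=m$, then $\dim U_m<3$ by Corollary 3.3(4). If instead $t_{m+1}=0$, then $\kappa_m$ is nef over $Z$.

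For $j\in\{i,i+1\}$ with $j\le m$, the divisor $\kappa_j+s_i\eta_j$ is $\mathbb R$-linearly equivalent to a pull-back from $U_i$. Thus
$$\kappa_j+t\eta_j\sim_{\mathbb R,U_i}(1-t/s_i)\,\kappa_j.$$
Taking $t$ inside the $j$-th interval shows that $-\kappa_i$ and $\kappa_{i+1}$ are ample over $U_i$.

Next we show that $X_{i+1}\to U_i$ is small. By Corollary 3.3(2) and (N2), the divisor
$$F_i=M_i-M_{i+1}=s_i(N_{i+1}-N_i)$$
is effective and $\varphi_{i+1}$-exceptional, hence $\psi_{i+1}$-exceptional. Let $C\subset X_{i+1}$ be a curve contracted over $U_i$, and let $C'\subset V$ be a curve mapping onto $C$. Then
$$M_i\cdot C'\le0<M_{i+1}\cdot C',$$
so $C'\subset\operatorname{Supp}F_i$. Thus the exceptional locus of $X_{i+1}\to U_i$ lies in $\psi_{i+1}(\operatorname{Supp}F_i)$, which has codimension at least two.

It follows that $X_i\dashrightarrow X_{i+1}$ is a birational contraction. Since $F_i$ is $\psi_{i+1}$-exceptional, it pushes $\kappa_i$ to $\kappa_{i+1}$ and $\eta_i$ to $\eta_{i+1}$. By (3) and induction,
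$$\kappa_i=K_{X_i}+\Delta,\qquad\eta_i=A.$$

Finally, suppose that some $h_i$ is an isomorphism. Then $\kappa_{i+1}$ is both a pull-back from $U_i$ and ample over $U_i$, so $X_{i+1}\to U_i$ is an isomorphism too. Deleting these trivial stages gives the required diagram. ∎

## 5. Proof of Theorem 1.1

All pairs reached by steps are lc, by (N2). We will use one more elementary fact.

**(L)** Let $D=\sum r_lD_l$ with $D_l$ Cartier, and let $\theta:\mathbb R\to\mathbb R$ be $\mathbb Q$-linear. Applying $\theta$ to the coefficients of $D$ gives the divisor $\sum\theta(r_l)D_l$.

### Step 1: stabilise the Picard number

Fix a resolution $\tilde X\to X$. Suppose that $X'$ is obtained from $X$ by finitely many steps, which contract $e(X')$ prime divisors in total. Take a common resolution $\varphi:V\to\tilde X$, $\psi:V\to X'$, with $e_\varphi$ and $e_\psi$ exceptional prime divisors respectively. Then
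$$\rho(X'/Z)+e_\psi\le\rho(V/Z)\le\rho(\tilde X/Z)+e_\varphi.$$
The first inequality follows from (N1), and the second from smoothness of $\tilde X$. Since $e_\psi\ge e_\varphi+e(X')$, we get
$$e(X')+\rho(X'/Z)\le\rho(\tilde X/Z).$$

So we can choose $X'$ with $\bigl(e(X'),\rho(X'/Z)\bigr)$ lexicographically maximal. It suffices to find a terminating MMP starting from $X'$. Replace $X$ by $X'$ and put $r=\rho(X/Z)$. Then:

> $(\dagger)$ Every model obtained from $X$ by steps is isomorphic to $X$ in codimension one and has Picard number at most $r$ over $Z$.

If $r=0$, then $K_X+\Delta$ is nef over $Z$. Assume $r>0$.

### Step 2: choose a very general $A$

Choose very ample Cartier divisors $A_1,\dots,A_r$ that form a basis of $N^1(X/Z)_{\mathbb R}$. Let $\mathbb F\subset\mathbb R$ be the countable field generated by the coefficients of $\Delta$. Choose positive numbers $\alpha_1,\dots,\alpha_r$, linearly independent over $\mathbb F$, and put $A=\sum\alpha_jA_j$. Take the $\alpha_j$ so large that $K_X+\Delta+A$ is ample over $Z$.

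Apply Proposition 4.1. We show by induction on $i$ that $\rho(X_i/U_i)=1$ for every $h_i$. This makes the diagram a terminating MMP.

By the induction hypothesis, $X_i$ is obtained from $X$ by steps, so $(\dagger)$ applies to it. The divisor $A$ is $\mathbb R$-Cartier on $X_i$. Apply (L) with $\theta:\mathbb R\to\mathbb Q$ sending $\alpha_j$ to $1$ and the other $\alpha_l$ to $0$. This shows that each $A_j$ is $\mathbb Q$-Cartier on $X_i$.

If a combination of the $A_j$ is numerically trivial over $Z$ on $X_i$, then it is so on $X$. This follows from (N1), because $X$ and $X_i$ are isomorphic in codimension one. So the $A_j$ are independent in $N^1(X_i/Z)_{\mathbb R}$. By $(\dagger)$, they form a basis.

Let $C$ be a curve contracted by $h_i$, and put $d_C=-(K_{X_i}+\Delta)\cdot C>0$. Applying (L) with a retraction $\theta:\mathbb R\to\mathbb F$ shows that $d_C\in\mathbb F$. By Proposition 4.1(4),
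$$\sum_{j=1}^r\alpha_j\,\frac{A_j\cdot C}{d_C}=\frac1{s_i}.$$
The fractions on the left lie in $\mathbb F$, and the $\alpha_j$ are independent over $\mathbb F$. So these fractions do not depend on $C$. Since the $A_j$ form a basis, all curves contracted by $h_i$ are numerically proportional. Hence $\rho(X_i/U_i)=1$.

This proves the first part of the theorem.

### Step 3: the $\mathbb Q$-factorial assertions

Let $X\xrightarrow{h}U\leftarrow X^+$ be any step with $X$ $\mathbb Q$-factorial. Let $A$ be a very ample Cartier divisor with $K_X+\Delta+A$ ample over $U$, and apply Proposition 4.1 over the base $U$.

Since $K_X+\Delta$ is not nef over $U$, the first contraction $h_0$ exists. Since $\rho(X/U)=1$, it equals $h$. So $K_X+\Delta+s_0A$ is $\mathbb R$-linearly equivalent to a pull-back from $U$, and the same holds for its transform on $X^+$. Hence $A$ is $\mathbb R$-Cartier on $X^+$, and so $\mathbb Q$-Cartier by (L). Every Cartier divisor on $X$ is a difference of two such $A$. Therefore $X^+$ is $\mathbb Q$-factorial.

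If $h$ is small, the step is a flip. Suppose that $h$ contracts a prime divisor $E$. By (N1), $E\not\equiv_U0$, so $K_X+\Delta-cE\equiv_U0$ for some $c$. The transform of this divisor is $K_{X^+}+\Delta$, which is then numerically trivial over $U$ by (N1). It is also ample over $U$. Hence $X^+=U$, and the step is a divisorial contraction.

Finally, by (N2), $K_X+\Delta$ is pseudo-effective over $Z$ if and only if $K_{X_\ell}+\Delta$ is. The latter holds when $K_{X_\ell}+\Delta$ is nef over $Z$. It fails when there is a Mori fibre space, because the divisor is then anti-ample on a positive-dimensional generic fibre. ∎
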